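\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\epsilon}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\ext}{ex}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Feedback arc sets and the degeneracy of a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta(G)$ be the least number of edges whose removal makes an oriented graph $G$ acyclic. Fox, Himwich, and Mani proved that if $G$ has $m$ edges and avoids a fixed bipartite oriented graph $B$, then $\beta(G)= m/2-\Omega(m^{3/4+\eps})$, with $\eps$ of order $1/e(B)$. We show that the best exponent is controlled by the degeneracy $s$ of $B$, however large $B$ is: for $s\ge2$ it lies between constant multiples of $1/s^2$ and $1/s$. We obtain the optimal order $1/s$ when $B$ is built in layers, each vertex having at most $s$ neighbors in the previous layer. It follows that $\eps$ can always be taken of order $1/\sqrt{e(B)}$, which is best possible in terms of $e(B)$. We also prove that the Berger--Shor bound is tight up to an absolute constant for every underlying graph. This determines the order of the extremal surplus for every family of forbidden connected undirected graphs.
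\end{abstract}

\section{Introduction}

Every digraph in this paper is \emph{oriented}, so two vertices span at most one edge and there are no loops. We write $\overline{G}$ for the undirected graph underlying $G$. The words \emph{adjacent}, \emph{neighbor}, \emph{degree}, and \emph{bipartite} always refer to $\overline G$.

\begin{defn}
Let $G$ be a digraph with $m$ edges. A set of edges meeting every directed cycle is a \emph{feedback arc set}, and $\beta(G)$ is the least size of such a set. The \emph{directed surplus} of $G$ is $\pi(G)=m/2-\beta(G)$.
\end{defn}

Equivalently, $2\pi(G)$ is the maximum, over all orderings of the vertices, of the number of forward edges minus the number of backward edges. Spencer \cite{Sp} and de la Vega \cite{dlV} showed that the least surplus of a tournament has order $m^{3/4}$. The basic bound for general digraphs is due to Berger and Shor; a short proof appears in \cite{FHM}.

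\begin{thm}[\cite{BS}]\label{t:bs}
There is an absolute constant $c_0>0$ such that every digraph $G$ satisfies
$$\pi(G)\ge c_0\sum_{v\in V(G)}\sqrt{d(v)}.$$
\end{thm}

The sum on the right is always $\Omega(m^{3/4})$. Fox, Himwich, and Mani \cite{FHM} studied how much larger the surplus must be when a subgraph is forbidden.

\subsection*{A forbidden digraph}
Forbidding a digraph that is not bipartite does not change the exponent $3/4$, so we consider only bipartite ones.

\begin{defn}
For a bipartite digraph $B$, let $\eps(B)$ be the supremum of those $\eps$ for which there is $c>0$ such that every $B$-free digraph $G$ with $m$ edges has $\pi(G)\ge cm^{3/4+\eps}$.
\end{defn}

The main theorem of \cite{FHM} is that $\eps(B)>0$. Its proof gives $\eps(B)\ge 1/(16t-12)$, where $e(B)\le t\le e(B)+v(B)/2$. This estimate tends to zero as $B$ grows, even if $B$ is very sparse.

The undirected Tur\'an problem suggests what to expect. A graph is \emph{$s$-degenerate} if its vertices can be ordered so that each has at most $s$ earlier neighbors, and its \emph{degeneracy} is the least such $s$. Alon, Krivelevich, and Sudakov \cite{AKS} proved that $\ext(n,F)=O(n^{2-1/(4s)})$ for every $s$-degenerate bipartite graph $F$. Their theorem does not apply to $B$-free digraphs, whose underlying graphs may be complete. We show that degeneracy nevertheless governs $\eps(B)$.

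\begin{defn}
A digraph is \emph{$s$-layered} if its vertex set has a partition $L_1,\dots,L_r$ such that every edge joins two consecutive parts and each vertex of $L_{i+1}$ has at most $s$ neighbors in $L_i$. The edges may point in either direction, and $r$ is arbitrary.
\end{defn}

\begin{thm}\label{t:main}
Let $B$ be a bipartite digraph with at least one edge.
\begin{enumerate}
\item If $\overline B$ is $s$-degenerate, then $\eps(B)\ge \frac{1}{280s^2}$.
\item If $B$ is $s$-layered, then $\eps(B)\ge\frac1{280s}$.
\item In all cases, $\eps(B)\ge \frac{1}{280\sqrt{e(B)}}$.
\item If $\overline B$ has degeneracy $s\ge2$, then $\eps(B)\le\frac1{4s-4}$.
\end{enumerate}
\end{thm}

By (1) and (4), $\eps(B)$ is bounded away from zero on a class of bipartite digraphs exactly when the class has bounded degeneracy. For instance, one exponent larger than $3/4$ works for all planar bipartite $B$. Applying (4) to orientations of $K_{s,s}$ shows that (2) and (3) are tight up to the constant factor.

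Part (2) allows unbounded degrees on both sides of $B$. For example, start with a layer of at least $s$ vertices. Repeatedly add a layer that has a vertex for every $s$-subset of the previous layer and every one of the $2^s$ ways of directing edges to that subset. For $s\ge2$, the resulting digraph has $\eps(B)=\Theta(1/s)$, whatever the number of layers.

The three lower bounds come from a single statement, in which $B$ may have polynomial size.

\begin{defn}
Fix an ordering of $V(B)$. The \emph{parents} of a vertex are its earlier neighbors. A vertex $w\ne u$ is a \emph{descendant} of $u$ if $\overline B$ has a path from $u$ to $w$ whose vertices appear in increasing order. We call $B$ \emph{$(s,h)$-orderable} if it has an ordering in which
\begin{itemize}
\item every vertex has at most $s$ parents, and
\item whenever $u$ is a parent of $v$, at most $h$ parents of $v$ are descendants of $u$.
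\end{itemize}
\end{defn}

\begin{thm}\label{t:universal}
Let $s\ge1$ and $h\ge0$ be integers, and let $\eps=\frac{1}{20(4s+3)(h+2)}$. If $m$ is sufficiently large in terms of $s$ and $h$, then every digraph $G$ with $m$ edges and
$$\beta(G)\ge \frac m2-m^{3/4+\eps}$$
contains every bipartite $(s,h)$-orderable digraph with at most $m^{3\eps}$ vertices.
\end{thm}

These results fall short of a complete answer. For general $B$, the bounds (1) and (4) differ by a factor of order $s$. We expect (4) to have the right order, but have not been able to prove this. We also make no progress here on the conjectures of Chudnovsky, Seymour, and Sullivan \cite{CSS} and of Sullivan \cite{Su} about digraphs without short directed cycles.

\subsection*{Random orientations}
Fox, Himwich, and Mani \cite{FHM} proved that every graph with $n$ vertices and $m$ edges has an orientation with surplus $O(\sqrt{mn}\log^{3/2}n)$. They removed the logarithm for extremal $\mcB$-free graphs when $\ext(n,\mcB)$ has the order of a power of $n$, and suspected that $\sqrt{mn}$ is the right order without this assumption. We show that Theorem~\ref{t:bs} is in fact tight for every underlying graph.

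\begin{thm}\label{t:random}
There is an absolute constant $C$ such that, if $G$ is a uniformly random orientation of a graph with $n$ vertices and $m$ edges, then
$$\E\,\pi(G)\le C\sum_{v}\sqrt{d(v)}\le C\sqrt{2mn}.$$
\end{thm}

For a family $\mcB$ of undirected graphs, let $f(m,\mcB)$ be the least number of vertices in a $\mcB$-free graph with at least $m$ edges.

\begin{cor}\label{c:family}
Let $\mcB$ be any family of connected graphs, each with at least two edges. Among digraphs $G$ with $m\ge1$ edges such that $\overline G$ is $\mcB$-free, the minimum of $\pi(G)$ is $\Theta\big(\sqrt{m\,f(m,\mcB)}\big)$, with absolute implied constants.
\end{cor}

\subsection*{Methods}
The reduction to a fairly dense digraph of small directional discrepancy is taken from \cite{FHM}. That paper then counts copies of $B$, which costs a factor of the edge density for each edge of $B$. We instead embed $B$ one vertex at a time.

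The undirected input is the two-sided dependent random choice of \cite{AKS,KS}; see also the survey \cite{FS} and Lee's random greedy embedding \cite{Lee}. The difficulty lies in the directions. Small discrepancy says that few vertices are unbalanced on any \emph{fixed} set. The sets that matter for a vertex, however, are determined partly by vertices embedded after it. We limit this dependence by drawing the image of each vertex from its own short random list, in the spirit of rejection sampling with shared randomness \cite{HJMR}.

\section{Preliminaries}

For vertex sets $X,Y$ of a digraph $G$, not necessarily disjoint, let $e(X,Y)$ count the edges with tail in $X$ and head in $Y$. Following \cite{FHM}, the \emph{directional discrepancy} of $G$ is
$$\tau(G)=\max_{X,Y\subseteq V(G)}\big(e(X,Y)-e(Y,X)\big).$$
It does not increase on passing to an induced subgraph. The next two lemmas are essentially from \cite{FHM}, and we include their short proofs.

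\begin{lemma}\label{l:tau}
Every digraph satisfies $\tau(G)\le6\pi(G)$.
\end{lemma}

\begin{proof}
Write $\partial(X,Y)=e(X,Y)-e(Y,X)$, and first let $X$ and $Y$ be disjoint. Order each of them so that at least half of its internal edges go forward, and place $X$ before $Y$. Add the other vertices one at a time, each at whichever end creates at least as many forward edges as backward edges. This shows that $\partial(X,Y)\le2\pi(G)$. For arbitrary $X,Y$, put $Z=X\cap Y$ and use
$$\partial(X,Y)=\partial(X\setminus Z,Y\setminus Z)+\partial(X\setminus Z,Z)+\partial(Z,Y\setminus Z).\qedhere$$
\end{proof}

\begin{lemma}\label{l:dense}
There is an absolute constant $C_0$ with the following property. If $G$ has $m\ge1$ edges and $\pi(G)\le m^{3/4+\eps}$, then some induced subgraph of $G$ has at least $m/2$ edges and at most $C_0m^{1/2+2\eps}$ vertices.
\end{lemma}

\begin{proof}
Let $\Delta=(c_0/2)^2m^{1/2-2\eps}$. By Theorem~\ref{t:bs}, the number of edges with an end of degree less than $\Delta$ is at most
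$$\sum_{v:\,d(v)<\Delta}d(v)\le\sqrt\Delta\sum_v\sqrt{d(v)}\le\frac{\sqrt\Delta\,\pi(G)}{c_0}\le\frac m2.$$
The other edges lie within the set of vertices of degree at least $\Delta$. This set has size at most $2m/\Delta$, so we may take $C_0=8/c_0^2$.
\end{proof}

In a digraph on $n$ vertices, we say that a vertex $x$ is \emph{$\eta$-unbalanced on} a set $Y$ if $|e(\{x\},Y)-e(Y,\{x\})|>\eta n$.

\begin{lemma}\label{l:unbalanced}
For every $Y\subseteq V(G)$ and $\eta>0$, at most $2\tau(G)/(\eta n)$ vertices are $\eta$-unbalanced on $Y$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices $x$ with $e(\{x\},Y)-e(Y,\{x\})>\eta n$. Summing over $X$ gives $|X|\eta n\le\tau(G)$. The opposite sign is handled in the same way.
\end{proof}

\section{Embedding degenerate bipartite digraphs}

This section proves Theorem~\ref{t:universal} and the lower bounds in Theorem~\ref{t:main}. The main step is an embedding theorem in which the exponent of the density does not depend on the size of $B$.

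\begin{thm}\label{t:embed}
Let $s\ge1$ and $h\ge0$, and let $B$ be a bipartite $(s,h)$-orderable digraph with $b$ vertices. Put $k=(4s+3)(h+2)$, and let $0<p\le2^{-2s-6}/b$. If a digraph $G$ on $n\ge1$ vertices has at least $pn^2/2$ edges and $\tau(G)\le p^kn^2$, then $G$ contains $B$.
\end{thm}

We begin with a symmetric form of dependent random choice, which ignores directions. For a tuple $Q$ of vertices, let $N(Q)$ be the set of vertices adjacent to all its entries. If $Q$ is the empty tuple, then $N(Q)$ is the whole vertex set. Put
$$\theta=p^{4s+2}.$$
Given vertex sets $A_1,A_2$, call a tuple $Q\in A_i^j$ \emph{$i$-poor} if $|N(Q)\cap A_{3-i}|<\theta n$.

\begin{lemma}\label{l:drc}
Every graph with $n$ vertices and at least $pn^2/2$ edges has vertex sets $A_1,A_2$, not necessarily disjoint, with the following property. For $i\in\{1,2\}$ and $0\le j\le s$, the number of $i$-poor tuples in $A_i^j$ is at most
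$$2(s+1)p^{4s^2+4s}n^j.$$
\end{lemma}

\begin{proof}
Let $t=2s$. Let $\Omega$ be the set of pairs $(T_1,T_2)$ of $t$-tuples of vertices, with repetitions allowed, such that every entry of $T_1$ is adjacent to every entry of $T_2$. Two applications of convexity give
$$|\Omega|=\sum_{T_1}|N(T_1)|^t\ge n^t\Big(\sum_v\big(d(v)/n\big)^t\Big)^t\ge p^{t^2}n^{2t}.$$
Choose $(T_1,T_2)\in\Omega$ uniformly at random, and set $A_i=N(T_i)$.

We count the triples $(T_1,T_2,Q)$ in which $(T_1,T_2)\in\Omega$ and $Q\in A_1^j$ is $1$-poor. There are at most $n^{j+t}$ choices for $Q$ and $T_2$. They determine the set $N(Q)\cap N(T_2)$, which must have fewer than $\theta n$ elements and must contain every entry of $T_1$. Hence there are at most $\theta^tn^{j+2t}$ triples. The expected number of $1$-poor tuples in $A_1^j$ is therefore at most
$$\theta^tp^{-t^2}n^j=p^{4s^2+4s}n^j.$$
By symmetry, the same bound holds for $i=2$. Divide each of these $2(s+1)$ counts by the corresponding $n^j$, add them, and choose an outcome in which the sum is at most its expectation.
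\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
Let $X_1,X_2$ be a bipartition of $B$, and fix an ordering witnessing that $B$ is $(s,h)$-orderable. Apply Lemma~\ref{l:drc} to $\overline G$ to obtain $A_1$ and $A_2$. Since $2(s+1)p^{4s^2+4s}<1$, the empty tuple is not poor, so both sets have at least $\theta n$ elements. Put
$$\eta=2^{-s-1}\theta\qquad\text{and}\qquad M=\lfloor p^{-(4s+3)}\rfloor .$$

\medskip\noindent\emph{The random map.}
Give each $v\in V(B)$ a \emph{list} of $M$ vertices of $G$, with all entries of all lists chosen uniformly and independently. We define $\varphi:V(B)\to V(G)$ by going through $V(B)$ in order.

Suppose that $v\in X_i$ and that $\varphi$ is defined on the earlier vertices. For a parent $u$ of $v$, say that $y\in V(G)$ \emph{agrees with $u$} if $G$ has an edge between $\varphi(u)$ and $y$, directed in the same way as the edge between $u$ and $v$ in $B$. Say that $y$ is \emph{valid for $v$} if $y\in A_i$ and $y$ agrees with every parent of $v$. Let $\varphi(v)$ be the first valid entry in the list of $v$. If there is none, let $\varphi(v)$ be the first entry of the list.

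Thus $\varphi$ is always defined, and it has two properties that we use repeatedly.
\begin{enumerate}
\item[(P1)] For every $v$, the image $\varphi(v)$ belongs to the list of $v$.
\item[(P2)] If $w$ is neither $u$ nor a descendant of $u$, then $\varphi(w)$ does not depend on the list of $u$.
\end{enumerate}

Suppose that $v\in X_i$ has parents $u_1,\dots,u_j$. For $1\le \ell\le j$, let $Y_{v,\ell}$ be the set of $y\in A_i$ that agree with $u_1,\dots,u_{\ell-1}$ and are adjacent to $\varphi(u_{\ell+1}),\dots,\varphi(u_j)$. This set is determined by the images of the parents of $v$ other than $u_\ell$.

\medskip\noindent\emph{Four unlikely events.}
We bound the probability of each of the following events.

\smallskip
(a) \emph{For some $i$ and some $v\in X_i$, the images of the parents of $v$ form a $(3-i)$-poor tuple.}

Suppose that $v$ has $j\ge1$ parents. By (P1), the tuple of images is one of the $M^j$ tuples obtained by choosing a position in each parent's list. Each such tuple is uniformly distributed on $V(G)^j$. By Lemma~\ref{l:drc}, event (a) has probability at most
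$$bM^s\cdot2(s+1)p^{4s^2+4s}\le2(s+1)bp.$$

\smallskip
(b) \emph{For some $v$ and $\ell$, the vertex $\varphi(u_\ell)$ is $\eta$-unbalanced on $Y_{v,\ell}$, where $u_\ell$ is the $\ell$th parent of $v$.}

Fix $v$ and $\ell$, and condition on all lists except that of $u_\ell$. By (P2), this fixes the image of every other parent of $v$ that is not a descendant of $u_\ell$. At most $h$ other parents remain. By (P1), the image of each of them lies in a list that has now been fixed. So $Y_{v,\ell}$ belongs to a fixed collection of at most $M^h$ sets.

By Lemma~\ref{l:unbalanced}, at most $2M^hp^kn/\eta$ vertices are $\eta$-unbalanced on some set of this collection. The list of $u_\ell$ is still uniformly random, so it contains such a vertex with probability at most
$$\frac{2M^{h+1}p^k}{\eta}\le\frac{2p^{4s+3}}{\eta}=2^{s+2}p.$$
There are at most $sb$ pairs $(v,\ell)$. Hence (b) has probability at most $s2^{s+2}bp$.

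\smallskip
(c) \emph{For some $v$, at least $\eta n$ vertices are valid for $v$, but the list of $v$ contains none of them.}

The set of valid vertices is determined by the earlier lists. Also $\eta M\ge2^{-s-2}/p$. Hence (c) has probability at most
$$b(1-\eta)^M\le \frac{b}{\eta M}\le2^{s+2}bp.$$

\smallskip
(d) \emph{The map $\varphi$ is not injective.}

Some vertex of $G$ has indegree or outdegree at least $pn/2$. Comparing this vertex with the corresponding neighborhood shows that $\tau(G)\ge pn/2$. Thus $n\ge p^{1-k}/2$. Since $k\ge2(4s+3)$, we get $M/n\le2p^{4s+2}\le2p^2$. Given the earlier lists, the list of $v$ contains the image of an earlier vertex with probability at most $bM/n$. By (P1), event (d) has probability at most $b^2M/n\le2(bp)^2$.

\smallskip
As $bp\le2^{-2s-6}$, the four probabilities add up to at most
$$(s+1)2^{s+3}bp+2(bp)^2<1.$$
Fix lists for which none of the four events occurs.

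\medskip\noindent\emph{The map is an embedding.}
We prove by induction along the ordering that $\varphi(v)$ is valid for $v$. Let $v\in X_i$ have parents $u_1,\dots,u_j$. By induction, their images lie in $A_{3-i}$. Let $D_0$ be the set of common neighbors of these images in $A_i$. Because (a) does not occur, $|D_0|\ge\theta n$. This also holds if $j=0$, in which case $D_0=A_i$.

For $1\le\ell\le j$, let $D_\ell$ consist of the vertices of $D_0$ that agree with $u_1,\dots,u_\ell$. Then $D_{\ell-1}$ is exactly the set of neighbors of $\varphi(u_\ell)$ in $Y_{v,\ell}$. Moreover, $D_\ell$ is either the set of its out-neighbors in $Y_{v,\ell}$ or the set of its in-neighbors there. Because (b) does not occur,
$$|D_\ell|\ge\frac{|D_{\ell-1}|-\eta n}{2}.$$
Iterating gives
$$|D_j|\ge2^{-j}\theta n-\eta n\ge\eta n.$$
The set $D_j$ is precisely the set of vertices valid for $v$. Since (c) does not occur, $\varphi(v)$ is valid, which completes the induction.

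Every edge of $B$ joins a vertex to one of its parents, so $\varphi$ maps each edge to an edge with the same direction. Since (d) does not occur, $\varphi$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
Let $k=(4s+3)(h+2)$, so that $\eps=1/(20k)$. Let $G'$ be the induced subgraph given by Lemma~\ref{l:dense}, and let $n$ be its number of vertices. Then $m\le n^2\le C_0^2m^{1+4\eps}$. Put $p=C_0^{-2}m^{-4\eps}$, so that $G'$ has at least $m/2\ge pn^2/2$ edges.

By Lemma~\ref{l:tau}, and because $\eps<1/20$, we have for large $m$ that
$$\tau(G')\le6m^{3/4+\eps}\le C_0^{-2k}m^{4/5}=p^km\le p^kn^2.$$
For large $m$, every $b\le m^{3\eps}$ also satisfies $p\le2^{-2s-6}/b$. Now apply Theorem~\ref{t:embed} to $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)--(3)]
Suppose that $B$ is $(s,h)$-orderable. Theorem~\ref{t:universal} bounds the surplus of $B$-free digraphs with many edges. The finitely many remaining values of $m$ affect only the constant $c$, by Theorem~\ref{t:bs}. Hence
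$$\eps(B)\ge\frac1{20(4s+3)(h+2)}.$$

If $\overline B$ is $s$-degenerate, then $B$ is $(s,s-1)$-orderable. Since $(4s+3)(s+1)\le14s^2$, this gives (1).

If $B$ is $s$-layered, order its vertices layer by layer. All parents of a vertex lie in one layer, while the descendants of a vertex lie in later layers. So $B$ is $(s,0)$-orderable. Since $2(4s+3)\le14s$, this gives (2).

For (3), let $s=\lfloor\sqrt{e(B)}\rfloor$, and let $U,W$ be a bipartition of $B$. Let $W_0$ be the set of vertices of $W$ with degree at least $s+1$. Then $|W_0|\le e(B)/(s+1)<s+1$. The three layers $W_0$, $U$, $W\setminus W_0$ show that $B$ is $s$-layered, so (2) applies.
\end{proof}

\begin{rem}
The parameter $h$ is used only for event (b). A descendant of $u_\ell$ may carry information about $\varphi(u_\ell)$, and we pay for this with a union bound over its entire list. Avoiding this union bound would close the gap between parts (1) and (4) of Theorem~\ref{t:main}.
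\end{rem}

\section{Orientations with small surplus}

We now prove Theorem~\ref{t:random}, Corollary~\ref{c:family}, and the upper bound on $\eps(B)$. We use a standard consequence of Dudley's entropy bound; see \cite{Du} and \cite[Section 8.3]{Ve}. A family $\mathcal S$ of sets \emph{shatters} a set $J$ if every subset of $J$ has the form $S\cap J$ with $S\in\mathcal S$.

\begin{lemma}\label{l:vc}
There is an absolute constant $C_1$ with the following property. Let $\mathcal S$ be a nonempty family of subsets of an $m$-element set that shatters no set of size greater than $D$, where $D\ge1$. If the $\xi_e$ are independent uniform random signs, then
$$\E\max_{S\in\mathcal S}\sum_{e\in S}\xi_e\le C_1\sqrt{Dm}.$$
\end{lemma}

\begin{lemma}\label{l:sqrt}
A uniformly random orientation $G$ of a graph with $n$ vertices and $m$ edges satisfies $\E\,\pi(G)\le C_1\sqrt{mn}$.
\end{lemma}

\begin{proof}
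Fix a reference orientation. Let $\xi_e=1$ if $G$ agrees with it on $e$, and let $\xi_e=-1$ otherwise. For an ordering $\rho$ of the vertices, let $S_\rho$ be the set of edges that go forward in the reference orientation. Then
$$\pi(G)=\max_\rho\sum_{e\in S_\rho}\xi_e-\frac12\sum_e\xi_e,$$
and the last sum has mean zero.

If the sets $S_\rho$ shatter an edge set $J$, then every orientation of $J$ is induced by some ordering of the vertices. Every orientation of $J$ is then acyclic, so $J$ is a forest and $|J|<n$. Apply Lemma~\ref{l:vc} with $D=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
For $i\ge0$, let $n_i$ be the number of vertices of degree at least $2^i$. Let $G_i$ consist of those edges for which the smaller of the two end degrees lies in $[2^i,2^{i+1})$. Then $G_i$ has at most $n_i$ non-isolated vertices and at most $2^{i+1}n_i$ edges.

The digraphs $G_i$ partition the edges of $G$. The description of the surplus as a maximum over orderings therefore gives $\pi(G)\le\sum_i\pi(G_i)$. By Lemma~\ref{l:sqrt},
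$$\E\,\pi(G)\le C_1\sum_{i\ge0}2^{(i+1)/2}n_i=C_1\sum_v\ \sum_{i:\,2^i\le d(v)}2^{(i+1)/2}\le5C_1\sum_v\sqrt{d(v)}.$$
The second inequality of the theorem follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:family}]
Matchings are $\mcB$-free, so $f(m,\mcB)$ is finite. There is a $\mcB$-free graph with $f(m,\mcB)$ vertices and exactly $m$ edges. Lemma~\ref{l:sqrt} applied to this graph gives the upper bound.

The lower bound follows the argument of \cite{FHM}. Let $\overline G$ be $\mcB$-free with $m$ edges, and put $a=f(m/2,\mcB)$. The $a-1$ vertices of largest degree span fewer than $m/2$ edges, and every other vertex has degree at most $2m/a$. Hence
$$\sum_v\sqrt{d(v)}\ge\frac{m/2}{\sqrt{2m/a}}=\sqrt{ma/8}.$$
The members of $\mcB$ are connected, so a disjoint union of two $\mcB$-free graphs is $\mcB$-free. Thus $f(m,\mcB)\le2a$, and Theorem~\ref{t:bs} completes the proof.
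\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(4)]
A graph of degeneracy $s$ has a subgraph $F$ of minimum degree at least $s$. Since $e(F)\ge s\,v(F)/2$, we have $(v(F)-2)/(e(F)-1)\le2/s$. The deletion method (see, e.g., \cite{FuS}) gives $F$-free graphs with $n$ vertices and
$$m=\Omega\big(n^{2-(v(F)-2)/(e(F)-1)}\big)=\Omega\big(n^{2-2/s}\big)$$
edges. Every orientation of such a graph is $B$-free. By Lemma~\ref{l:sqrt}, one of them has surplus
$$O(\sqrt{mn})=O\big(m^{\frac12+\frac{s}{4s-4}}\big)=O\big(m^{\frac34+\frac1{4s-4}}\big).$$
Letting $n$ tend to infinity gives $\eps(B)\le1/(4s-4)$.
\end{proof}

\end{document}
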